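\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\epsilon{\varepsilon}
\def\amin{\alpha_{\min}}
\def\amax{\alpha_{\max}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Optimal bounds and exact formulas for the spreading speeds of combustion equations with general initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reaction-diffusion-advection equations of combustion type in periodic cylinders, with front-like initial conditions which may oscillate arbitrarily below the ignition temperature. Hamel and Sire bounded the lower and upper spreading speeds by the speeds of two pulsating fronts. We obtain, for every medium and every initial condition, the best bounds depending only on the tail of the initial condition. They come from a scalar differential equation driven by a solution of the heat equation. In homogeneous media they give exact formulas for both speeds, with no further assumption. The same formulas hold in periodic media for large classes of data, and the solution then converges in profile. Lastly, we show that no such formula exists in general: in a strip with a shear flow, a compactly supported change of the initial condition can multiply the spreading speeds by an arbitrarily large factor.
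\end{abstract}

\section{Introduction}

This paper is about the Cauchy problem
\be\label{pb}
\left\{\begin{array}{rcll}
u_t+\cL u&=&f(z,u),& t>0,\ z\in\overline\Omega,\\
\nu A\nabla u&=&0,& t>0,\ z\in\partial\Omega,\\
u(0,z)&=&u_0(z),& z\in\Omega,
\end{array}\right.
\qquad \cL u=-\nabla\cdot(A(z)\nabla u)+q(z)\cdot\nabla u,
\ee
in the framework of Hamel and Sire \cite{hs}. Points of $\R^N$ are written $z=(x,y)$ with $x\in\R$. The domain $\Omega$ is connected, of class $C^{2,\alpha}$, bounded in $y$ and $L$-periodic in $x$. Its outward normal is $\nu$ and its cell is $\cC=\Omega\cap\{0<x<L\}$. The matrix field $A\in C^{1,\alpha}(\overline\Omega)$ is symmetric and uniformly elliptic. The flow $q\in C^{0,\alpha}(\overline\Omega)$ is divergence-free, tangent to $\partial\Omega$ and has zero mean on $\cC$. The function $f$ is continuous and $C^{0,\alpha}$ in $z$, and $f_u$ is continuous on $\overline\Omega\times[0,1]$. For some $\theta\in(0,1)$,
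$$f(z,\cdot)=0\hbox{ on }(-\infty,\theta]\cup[1,+\infty),\qquad f(z,\cdot)>0\hbox{ on }(\theta,1),\qquad f_u(z,1^-)<0.$$
All coefficients are $L$-periodic in $x$. We call $(\Omega,A,q,f)$ a {\it medium}. It is {\it homogeneous} if $\Omega$ is the line or a straight cylinder, $A=I$, $q=0$ and $f=f(u)$.

An initial condition $u_0\le1$ is {\it admissible} if it is bounded, uniformly continuous and satisfies, uniformly in $y$,
$$\limsup_{x\to+\infty}u_0(z)<\theta<\liminf_{x\to-\infty}u_0(z).$$
The value $0$ plays no role in the equation, so we do not require $u_0\ge0$.

\begin{defi}{\rm\cite{hs}}
The lower and upper spreading speeds of $u_0$ are
$$c_*(u_0)=\sup\Big\{c:\lim_{t\to+\infty}\inf_{x\le ct}u(t,z)=1\Big\},\quad
c^*(u_0)=\inf\Big\{c:\limsup_{t\to+\infty}\sup_{x\ge ct}u(t,z)<1\Big\}.$$
\end{defi}

They are to be compared with the speeds of pulsating fronts.

\begin{theo}\label{thF}{\rm(\cite{bh}; see also \cite[Theorem 1.2]{hs})}
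For each $\gamma<\theta$ there are a unique speed $c_\gamma>0$ and an entire solution $\gamma<U_\gamma<1$, unique up to time shifts, such that $U_\gamma(t+L/c_\gamma,x+L,y)=U_\gamma(t,x,y)$ and $U_\gamma$ tends to $1$ as $x-c_\gamma t\to-\infty$ and to $\gamma$ as $x-c_\gamma t\to+\infty$. Moreover $\partial_tU_\gamma>0$, and $\gamma\mapsto c_\gamma$ is continuous and increasing.
\end{theo}

Solve (\ref{pb}) with $0$ in place of $f$, and take the lower and upper limits of the solution as $x\to+\infty$. Their limits as $t\to+\infty$ are denoted by $\amin$ and $\amax$. The main theorem of \cite{hs} states that
\be\label{HS}
c_{\amin}\le c_*(u_0)\le c^*(u_0)\le c_{\amax}.
\ee
It is also shown there that $\amin=\amax$ for asymptotically periodic data, and that $c_*(u_0)<c^*(u_0)$ can occur. Convergence in profile for asymptotically periodic data is left as an open question.

Several related results are known. Zlato\v s \cite{z} proved convergence to a front for exponentially decaying data, even with non-periodic ignition reactions. Giletti and Hamel \cite{gh} obtained spreading speeds and convergence to planar fronts for the homogeneous equation and classes of asymptotically periodic data. Guo, Hamel and Rossi \cite{ghr1,ghr2} studied profiles and spreading sets in periodic media in $\R^N$ for general initial supports. Distinct lower and upper speeds also occur for monostable equations \cite{ggn,hn}. To our knowledge, (\ref{HS}) has remained the best estimate for general admissible data. It only sees the extreme values of the background, however rarely they are approached.

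Our starting point is that the front adapts its speed to the temperature just ahead of it. Let $\chi$ be a periodic function such that $\cL(x+\chi)=0$ in $\Omega$ and $\nu A\nabla(x+\chi)=0$ on $\partial\Omega$, and set
$$D=\frac1{|\cC|}\int_\cC\nabla(x+\chi)A\nabla(x+\chi)>0,\qquad G(t,x)=\frac{e^{-x^2/(4Dt)}}{\sqrt{4\pi Dt}}.$$
In homogeneous media $D=1$. Pick $b$ with $\limsup_{x\to+\infty}u_0<b<\theta$ and put $v_0=\min(u_0,b)$. Let $V_0$ be the function equal on $[jL,(j+1)L)$ to the average of $v_0$ over the cell $\cC+jLe_1$, and let $V(t,\cdot)=G(t,\cdot)*V_0$. The relevant equation is
\be\label{ode}
X'(t)=c_{V(t,X(t))}.
\ee

\begin{defi}
A {\rm trajectory} is a Lipschitz function $X$, defined for large $t$, such that $X'(t)-c_{V(t,X(t))}\to0$ as $t\to+\infty$ outside a null set. The set of trajectories is denoted by $\cT$. The {\rm tail} $[u_0]$ is the set of admissible data $\tilde u_0$ such that $\tilde u_0-u_0\to0$ as $x\to+\infty$, uniformly in $y$.
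\end{defi}

Changing $b$, or changing $u_0$ within $[u_0]$, modifies $V$ by $o(1)$ in each region $x\ge ct$ with $c>0$. Hence $\cT$ depends only on the medium and on the tail. Our first result holds without any additional assumption.

\begin{theo}\label{thA}
For every admissible $u_0$ there are $X_\pm\in\cT$ such that
\be\label{sand}
\inf_{x\le X_-(t)}u(t,z)\to1\quad\hbox{and}\quad\sup_{x\ge X_+(t)}|u(t,z)-V(t,x)|\to0\quad\hbox{as }t\to+\infty.
\ee
Consequently,
\be\label{bounds}
\begin{array}{c}
\displaystyle\inf_{X\in\cT}\liminf_{t\to+\infty}\frac{X(t)}t\le c_*(u_0)\le\sup_{X\in\cT}\liminf_{t\to+\infty}\frac{X(t)}t,\\[10pt]
\displaystyle\inf_{X\in\cT}\limsup_{t\to+\infty}\frac{X(t)}t\le c^*(u_0)\le\sup_{X\in\cT}\limsup_{t\to+\infty}\frac{X(t)}t.
\end{array}
\ee
These four bounds are optimal for every tail: they are the infima and the suprema of $c_*$ and of $c^*$ over $[u_0]$.
\end{theo}

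All four bounds lie in $[c_{\amin},c_{\amax}]$, by (\ref{range}) below. We say that $u_0$ is {\it rigid} if any two trajectories differ by $o(t)$. This does not follow from Gronwall's lemma, since the general bounds $V_x=O(t^{-1/2})$ and $V_t=O(t^{-1})$ are not integrable.

\begin{theo}\label{thB}
If $u_0$ is rigid and $X$ is any solution of $(\ref{ode})$, then
\be\label{exact}
c_*(u_0)=\liminf_{t\to+\infty}\frac{X(t)}t,\qquad c^*(u_0)=\limsup_{t\to+\infty}\frac{X(t)}t,
\ee
and, for $c>0$,
\be\label{crit}
c_*(u_0)=c^*(u_0)=c\quad\Longleftrightarrow\quad\lim_{t\to+\infty}\frac1t\int_0^t\frac{ds}{c_{V(s,cs)}}=\frac1c.
\ee
An admissible $u_0$ is rigid in each of the following cases.
\begin{itemize}
\item[(a)] The medium is homogeneous.
\item[(b)] For some $\beta>\amax$, the function $(\beta-\gamma)c_\gamma$ is nonincreasing on $[\amin,\amax]$. In any medium, this holds if $\amin,\amax$ lie in a given compact subset of $(-\infty,\theta)$ and are close enough to each other.
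\item[(c)] There is a measurable function $m$, with values in a compact subset of $(-\infty,\theta)$, such that $\int_0^x|V(s/c,s)-m(s)|\,ds=o(x)$ as $x\to+\infty$ for every $c>0$. Then
$$\frac1{c_*(u_0)}=\limsup_{x\to+\infty}\frac1x\int_0^x\frac{ds}{c_{m(s)}},\qquad\frac1{c^*(u_0)}=\liminf_{x\to+\infty}\frac1x\int_0^x\frac{ds}{c_{m(s)}}.$$
\end{itemize}
\end{theo}

Thus both speeds are determined for all admissible data in homogeneous media. Here are two examples, which are checked in Remark~\ref{remex}. First, in any medium, suppose that the averages of $u_0$ over the cells $\cC+jLe_1$, $j\ge0$, form a stationary ergodic sequence with mean $\bar m$. Then $c_*(u_0)=c^*(u_0)=c_{\bar m}$ almost surely. For independent identically distributed averages, (\ref{HS}) only gives the speeds associated with the endpoints of the support of their law.

Second, take the homogeneous equation and $u_0=\bar m+a\sin(x^p)$ for large $x$, with $a>0$ and $0<p<1$. The bounds (\ref{HS}) are $c_{\bar m\pm a}$ for all $p$. In fact $c_*(u_0)=c^*(u_0)=c$, where $c$ is the unique positive solution of
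\be\label{ex}
\frac1c=\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{c_{\bar m+a'\sin\phi}},\qquad
a'=\left\{\begin{array}{ll}a&\hbox{if }p<1/2,\\ a\,e^{-1/(4c)}&\hbox{if }p=1/2,\\ 0&\hbox{if }p>1/2.\end{array}\right.
\ee
Harmonic means of speeds also arise for slowly oscillating coefficients \cite{dhl}.

For rigid data we can also describe the shape of the solution.

\begin{theo}\label{thC}
Let $u_0$ be rigid and let $X$ solve $(\ref{ode})$. There are functions $\xi(t)=X(t)+o(t)$ and $\tau(t)=\xi(t)/c_{\gamma(t)}+O(1)$, where $\gamma(t)=V(t,\xi(t))$, such that
$$\sup_{x\le\xi(t)+\log t}|u(t,z)-U_{\gamma(t)}(\tau(t),z)|+\sup_{x\ge\xi(t)+\log t}|u(t,z)-V(t,x)|\to0\quad\hbox{as }t\to+\infty.$$
In particular, in any medium, if $\amin=\amax=\gamma$, then $\inf_{\tau\in\R}\|u(t,\cdot)-U_\gamma(\tau,\cdot)\|_\infty\to0$.
\end{theo}

The last assertion answers the question of \cite{hs} on convergence in profile, and needs no rate of convergence for the data.

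One would like (\ref{exact}) to hold in all media and for all data. This is false, and so is any other formula depending only on the medium and the tail.

\begin{theo}\label{thD}
For every $\Lambda\ge6$ there are a medium, with $\Omega$ a straight planar strip and coefficients independent of $x$, and two admissible data $u_0,\tilde u_0:\Omega\to[0,1]$ which coincide outside a bounded set, such that $c^*(u_0)\le2$ and $c_*(\tilde u_0)\ge\Lambda$.
\end{theo}

Two questions are not settled here. We do not know whether non-rigid data exist when $N=1$, nor whether one can always take $X_+-X_-=o(t)$ in (\ref{sand}).

\section{General properties}

This section contains the proof of Theorem~\ref{thA}. The change of unknown $u\mapsto(u+a)/(1+a)$, $a>0$, preserves the structure of the problem and the speeds. We may therefore assume that all data are nonnegative. We fix $b\in(0,\theta)$, and $C$ denotes various constants depending on the medium and on $b$. Translations in $x$ are always by multiples of $L$. We use freely the compactness given by parabolic estimates, and the strong maximum principle is understood to include Hopf's lemma.

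\subsection{The linear equation}

Let $v$ solve $v_t+\cL v=0$ with the no-flux condition and an initial condition $0\le v_0\le b$, and let $V$ be built from $v_0$ as above. Clearly
\be\label{dV}
0\le V\le b,\qquad|V_x|\le Ct^{-1/2},\qquad|V_t|\le Ct^{-1}.
\ee
The next lemma is a standard application of Bloch waves, see \cite{kmv,oz}. We include a proof in our setting.

\begin{lem}\label{lemlin}
For $t\ge1$ and $z\in\overline\Omega$, $|v(t,z)-V(t,x)|\le Ct^{-1/4}$. Moreover, for small $\mu\in\R$ there are a periodic function $1\le\psi_\mu\le2$ and a real number $\kappa(\mu)=O(\mu^2)$ such that $e^{-\mu x}\psi_\mu$ satisfies the no-flux condition and $\cL(e^{-\mu x}\psi_\mu)=-\kappa(\mu)e^{-\mu x}\psi_\mu$.
\end{lem}

\pf{Proof} For complex $k$, let $\cL_k=e^{-ikx}\cL e^{ikx}$ act on periodic functions $\psi\in L^2(\cC)$, the boundary condition being imposed on $e^{ikx}\psi$. This is a holomorphic family of sectorial operators with compact resolvents. For real $k$, the assumptions on $q$ give
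\be\label{form}
{\rm Re}\,\langle\cL_k\psi,\psi\rangle=\int_\cC\nabla(e^{ikx}\psi)A\overline{\nabla(e^{ikx}\psi)}.
\ee
So $0$ is a simple eigenvalue of $\cL_0$, its projection $P_0$ is the average, and $\|e^{-\cL_0}(I-P_0)\|<1$. By analytic perturbation theory \cite[Chapters VII and IX]{k}, for $|k|\le k_0$ there is a simple eigenvalue $\lambda(k)$, with projection $P_k=P_0+O(k)$, such that $e^{-t\cL_k}-e^{-t\lambda(k)}P_k$ decays exponentially in $t$, uniformly in $k$. Since $q$ has zero mean, $\lambda'(0)=0$, and the eigenfunction can be written $1+ik\chi+O(k^2)$ in $H^1$. Since $\overline{\lambda(k)}=\lambda(-\bar k)$, formula (\ref{form}) yields $\lambda(k)=Dk^2+O(k^3)$. The second assertion follows by taking $k=i\mu$: the eigenfunction is then real, and uniformly close to a constant by elliptic estimates.

For real $k$ with $k_0\le|k|\le\pi/L$, the form (\ref{form}) is uniformly coercive, because $e^{ikx}\psi$ cannot be a nonzero constant. Altogether,
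$$\int_{-\pi/L}^{\pi/L}\|e^{-t\cL_k}-e^{-Dk^2t}P_0\|\,dk\le\frac Ct\qquad(t\ge1).$$
Let $|\phi|\le1$ be supported in one cell, and let $\phi_k$ be the periodic extension of $e^{-ikx}\phi$. In the $L^2$ norm of any cell,
$$e^{-t\cL}\phi=\frac L{2\pi}\int_{-\pi/L}^{\pi/L}e^{ikx}e^{-t\cL_k}\phi_k\,dk=\frac L{|\cC|}\int_\Omega G(t,x-x')\phi(z')\,dz'+O(1/t).$$
As $|G_x|+|G_t|\le C/t$, the main term is constant up to $O(1/t)$ on space-time sets of bounded size. Subtracting this constant and using local parabolic estimates, we get the same bound in $L^\infty$. Hence the cells at distance at most $t^{3/4}$ from $z$ contribute $V(t,x)+O(t^{-1/4})$ to $v(t,z)$. For the initial condition $1$, they contribute $1+O(t^{-1/4})$. By positivity, the other cells contribute $O(t^{-1/4})$.\fin

The lemma shows that $\amin$ and $\amax$ can be computed from $V$. Restarting the heat equation from a large fixed time, we deduce that, for every $c>0$,
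\be\label{range}
\sup_{x\ge ct}\,{\rm dist}\big(V(t,x),[\amin,\amax]\big)\to0\quad\hbox{as }t\to+\infty.
\ee

\subsection{Uniform estimates for the fronts}

Fix $z_0\in\overline\Omega$ with abscissa $0$, and normalize the fronts by $U_\gamma(0,z_0)=(1+\theta)/2$.

\begin{lem}\label{lemcont}
The map $\gamma\mapsto U_\gamma$ is continuous from $[0,b]$ to $C^1_{\rm loc}(\R\times\overline\Omega)$, and the limits in Theorem~$\ref{thF}$ are uniform in $\gamma\in[0,b]$.
\end{lem}

\pf{Proof} Let $\gamma_n\to\gamma$. A subsequence of $U_{\gamma_n}$ converges to a solution $U\ge\gamma$ which is nondecreasing in $t$ and satisfies the periodicity relation with speed $c_\gamma$. The limits $U(\pm\infty,\cdot)$ are periodic steady states. Integration over $\cC$ shows that $f$ vanishes on them, so they are constants. By the normalization, $U(+\infty,\cdot)=1$ and $U(-\infty,\cdot)=\gamma'\in[\gamma,\theta]$. If $\gamma'>\gamma$, then $U(0,\cdot)$ lies above an admissible datum tending to some $\gamma''\in(\gamma,\gamma')$ as $x\to+\infty$. Then (\ref{HS}) gives $c_\gamma\ge c_{\gamma''}$, which is false. So $U=U_\gamma$. The uniformity follows from Dini's theorem, applied as $t\to\pm\infty$ on $[0,b]\times\overline\cC$.\fin

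We now fix some constants. Let $\mu>0$ be such that $|\kappa(\mu')|\le c_0|\mu'|/4$ for $|\mu'|\le2\mu$; any small enough $\mu$ will do. Set
$$E_\xi(z)=\psi_\mu(z)e^{-\mu(x-\xi)},\qquad\check E_\xi(z)=\psi_{-\mu}(z)e^{\mu(x-\xi)}.$$
Choose $\eta>0$ and $0<\omega\le\mu c_0/8$ such that $b+3\eta<\theta<1-2\eta$ and $f_u\le-\omega$ on $[1-2\eta,1]$. For the purpose of building supersolutions, redefine $f$ as $\omega(1-u)$ for $u>1$. Let $K$ be the Lipschitz constant of $f$ in $u$, and let $\bar c\ge c_b+1$ be any number with $\mu\bar c\ge K+|\kappa(\pm\mu)|$. If $u_1$ is a subsolution and $u_2$ a solution, the maximum principle gives
\be\label{fs}
u_1-u_2\le E_\xi+\check E_{\xi'}\hbox{ at time }t\ \ \Longrightarrow\ \ u_1-u_2\le E_{\xi+\bar cs}+\check E_{\xi'-\bar cs}\hbox{ at time }t+s,
\ee
for $s\ge0$, where either term may be omitted. Note that $v$ solves the nonlinear equation too, since $v\le b$.

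By Lemma~\ref{lemcont} there is $M_1\ge\mu^{-1}\log2$ such that, for all $\gamma\in[0,b]$, we have $U_\gamma\le b+\eta$ for $x-c_\gamma t\ge M_1$ and $U_\gamma\ge1-\eta$ for $x-c_\gamma t\le-M_1$. There is also $\sigma>0$ such that $\sigma\partial_tU_\gamma\ge K+\omega$ in the remaining zone. The barriers in the next proof are of the type introduced by Fife and McLeod \cite{fm}.

\begin{lem}\label{lemFM}
The function $\log c_\gamma$ is $\sigma$-Lipschitz on $[0,b]$. Moreover, for each small enough $\delta\in(0,\eta/2]$ there is $M$ such that, for all $\gamma\in[0,b]$, $\xi\in\R$, $s\ge0$ and all solutions $0\le w\le1$:
\begin{itemize}
\item[(i)] if $w(0,\cdot)\ge\gamma$ in $\Omega$ and $w(0,\cdot)\ge1-\delta$ for $x\le\xi$, then $w(s,\cdot)\ge U_\gamma(s+\xi/c_\gamma-M,\cdot)-2\delta e^{-\omega s}$;
\item[(ii)] if $w(0,\cdot)\le\gamma+E_\xi$, then $w(s,\cdot)\le U_\gamma(s+\xi/c_\gamma+M,\cdot)+2\delta e^{-\omega s}$.
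\end{itemize}
\end{lem}

\pf{Proof} Write $U=U_\gamma$ and $c=c_\gamma$. For $0<\rho\le\eta$, inspection of the three zones shows that $U((1+\sigma\rho)t,z)+\rho$ is a supersolution. By (\ref{HS}), $c_{\gamma+\rho}\le(1+\sigma\rho)c_\gamma$. This proves the first assertion.

Let $\Theta(\tau,z)=E_{c\tau}(z)/(1+E_{c\tau}(z))$. Then $\Theta_\tau=\mu c\,\Theta(1-\Theta)$ and, by concavity, $\cL\Theta\ge-\kappa(\mu)\Theta(1-\Theta)$. Assume that $4\delta\sigma\le1$ and set
$$W^\pm(s,z)=U(\tau(s),z)\pm\rho(s)\Theta(\tau(s),z),\qquad\rho(s)=2\delta e^{-\omega s},\qquad\tau'=1\pm\sigma\rho\ge\tfrac12.$$
These functions satisfy the no-flux condition. If $d$ is the difference quotient of $f$ between $U$ and $W^\pm$, then
$$\pm\big(W^\pm_s+\cL W^\pm-f(z,W^\pm)\big)\ge\rho\Big[\sigma U_\tau+\frac{\mu c_0}4\Theta(1-\Theta)-(\omega+d)\Theta\Big].$$
The bracket is nonnegative. Indeed, $d=0$ and $\Theta\le1/2$ if $x-c\tau\ge M_1$; $d\le-\omega$ if $x-c\tau\le-M_1$; and $\sigma U_\tau\ge K+\omega$ otherwise. Since $|\tau(s)-\tau(0)-s|\le2\delta\sigma/\omega$, it remains to compare the initial values, with $|c\tau(0)-\xi|$ bounded.

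In the zone $x-c\tau\ge M_1$, the function $U-\gamma$ solves the linear equation and $\psi_{2\mu}e^{-2\mu(x-c\tau-M_1)}$ is a supersolution. Both satisfy the periodicity relation and vanish at infinity, so the maximum principle gives $U-\gamma\le Ce^{-2\mu(x-c\tau)}$. Hence $W^-(0,z)\le\gamma$ when $x-c\tau(0)$ exceeds some constant $M'$. Furthermore $W^-(0,\cdot)\le1-\delta$ everywhere, since $\Theta\ge1/2$ for $x\le c\tau$, and $U\le1-\delta$ for $x\ge c\tau$ if $\delta$ is small. Taking $c\tau(0)=\xi-M'$ gives (i).

For (ii), choose $M''\ge0$ such that $U\ge1-\delta$ for $x-c\tau\le-M''$. There $W^+(0,\cdot)\ge1$. Elsewhere $W^+(0,\cdot)\ge\gamma+2\delta E_{c\tau(0)}/(1+2e^{\mu M''})$, and this is at least $\gamma+E_\xi$ when $c\tau(0)-\xi$ is a large constant.\fin

\subsection{Optimal bounds for $c_*(u_0)$ and $c^*(u_0)$}

Fix $\delta$ as in Lemma~\ref{lemFM}, and let $u$ be any solution with $v\le u\le1$. We say that, at time $t$,
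\begin{itemize}
\item $u$ is {\it hot on} $J\subset\R$ if $u(t,z)\ge1-\delta$ whenever $x\in J$;
\item $u$ is {\it cold beyond} $\xi$ if $u(t,\cdot)\le v(t,\cdot)+E_\xi$ in $\overline\Omega$.
\end{itemize}
Locating the leading edge by an exponential envelope is an idea taken from \cite{z}. An entire solution with values in $[1-\delta,1]$ is identically $1$, since $f\ge\omega(1-u)$ in this range. By compactness, if $u$ is hot on $(-\infty,Y(t)]$ at all large times and $Y(t+s)\le Y(t)+\bar cs$ for $s\ge0$, then
\be\label{one}
u(t,z)\to1\quad\hbox{uniformly as }t\to+\infty\hbox{ and }Y(t)-x\to+\infty.
\ee

The key point is that both properties propagate at the local front speed, with a bounded loss.

\begin{lem}\label{lemstep}
There are $M_2>0$ and $T_0\ge2M_2/c_0$ such that the following holds for all $T\ge T_0$, $t\ge0$, $\xi\in\R$ and $\gamma\in[0,b]$.
\begin{itemize}
\item[(i)] If $u$ is hot on $[\xi-4\bar cT,\xi]$ at time $t$ and $v(t,z)\ge\gamma$ for $|x-\xi|\le4\bar cT$, then $u$ is hot on $[\xi,\xi+c_\gamma T-M_2]$ at time $t+T$.
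\item[(ii)] If $u$ is cold beyond $\xi$ at time $t$ and $v(t,z)\le\gamma$ for $|x-\xi|\le4\bar cT$, then $u$ is cold beyond $\xi+c_\gamma T+M_2$ at time $t+T$.
\end{itemize}
\end{lem}

\pf{Proof} (i) Let $w$ be the solution starting from $\max(u(t,\cdot),1-\delta)$ for $x\le\xi$ and from $\max(u(t,\cdot),\gamma)$ for $x>\xi$. This datum equals $u(t,\cdot)$ for $|x-\xi|\le4\bar cT$. By (\ref{fs}),
$$w(T,\cdot)-u(t+T,\cdot)\le E_{\xi-3\bar cT}+\check E_{\xi+3\bar cT}\le4e^{-2\mu\bar cT}\quad\hbox{for }\xi\le x\le\xi+\bar cT.$$
By Lemmas~\ref{lemcont} and \ref{lemFM}, $w(T,\cdot)\ge1-\delta/2-2\delta e^{-\omega T}$ for $x\le\xi+c_\gamma T-M_2$, if $M_2$ is large. The claim follows for large $T_0$.

(ii) Let $w$ start from $\min(u(t,\cdot),\gamma+E_\xi)$. This datum equals $u(t,\cdot)$ for $x\le\xi+4\bar cT$. Thus $u(t+s,\cdot)\le w(s,\cdot)+\check E_{\xi+3\bar cT}$ for $0\le s\le T$. By Lemma~\ref{lemFM}, $w(s,\cdot)\le b+2\eta$ in the region $x\ge\xi+c_\gamma s+M_2$, if $M_2$ is large. For large $T_0$, it follows that $u\le\theta$ in the part of this region where $x\le\xi+2\bar cT$. For $x\ge\xi+2\bar cT$, (\ref{fs}) gives directly $u\le b+E_{\xi+\bar cT}\le\theta$. So $u-v$ solves the linear equation in the whole region. The function $E_{\xi+c_\gamma s+M_2}$ is a supersolution, is at least $1$ outside the region, and dominates $u-v$ at $s=0$. The maximum principle concludes.\fin

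\begin{pro}\label{probar}
There is $t_*$, independent of $u$ and $v$, with the following property. Let $t_0\ge t_*$ and let $Y$ be Lipschitz on $[t_0,+\infty)$, with $0\le Y'\le\bar c$.
\begin{itemize}
\item[(i)] If $Y'\le c_{V(t,Y)}-t^{-1/5}$ and $u$ is hot on $(-\infty,Y(t_0)]$ at time $t_0$, then $u$ is hot on $(-\infty,Y(t)]$ at every time $t\ge2t_0$.
\item[(ii)] If $Y'\ge c_{V(t,Y)}+t^{-1/5}$ and $u$ is cold beyond $Y(t_0)$ at time $t_0$, then $u$ is cold beyond $Y(t)$ at every time $t\ge2t_0$.
\end{itemize}
\end{pro}

\pf{Proof} Split $[t_0,t]$ into intervals $[t_n,t_{n+1}]$ of lengths $T_n\in[t_n^{1/4},3t_n^{1/4}]$. On the set $t_n\le t'\le t_{n+1}$, $|x-Y(t_n)|\le4\bar cT_n$, both $v$ and $V$ equal $V(t_n,Y(t_n))+O(t_n^{-1/4})$, by (\ref{dV}) and Lemma~\ref{lemlin}. In case (i), let $\gamma$ be the minimum of $v$ on this set. Since the speeds are Lipschitz in $\gamma$,
$$Y(t_{n+1})-Y(t_n)\le c_\gamma T_n+C-T_nt_{n+1}^{-1/5}\le c_\gamma T_n-M_2$$
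if $t_*$ is large. Apply Lemma~\ref{lemstep}(i) with this $\gamma$ at $\xi=Y(t_n)$, and with $\gamma=0$ at all $\xi<Y(t_n)$. The claim follows by induction. Case (ii) is the same, with the maximum of $v$.\fin

Let $\zeta:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. The data
$$v_0^R=v_0+(1-v_0)\,\zeta(x-R),\qquad R\in\R,$$
are admissible, and any two of them coincide outside a bounded set.

\begin{cor}\label{corR}
Let $Y$ be Lipschitz and nondecreasing for large $t$. If $Y'\le c_{V(t,Y)}-t^{-1/5}$ for large $t$, then, for all large $R$,
$$c_*(v_0^R)\ge\liminf_{t\to+\infty}Y(t)/t\quad\hbox{and}\quad c^*(v_0^R)\ge\limsup_{t\to+\infty}Y(t)/t.$$
If $Y'\ge c_{V(t,Y)}+t^{-1/5}$ for large $t$, the reverse inequalities hold for all large $-R$.
\end{cor}

\pf{Proof} Take $\bar c$ larger than the Lipschitz constant of $Y$, then fix a large $t_0$. We have $1-v_0^R\le\check E_R$ and $0\le v_0^R-v_0\le E_{R+1}$. By (\ref{fs}), at time $t_0$ the solution is hot on $(-\infty,Y(t_0)]$ if $R$ is large, and cold beyond $Y(t_0)$ if $-R$ is large. Apply Proposition~\ref{probar} and (\ref{one}).\fin

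\pf{Proof of Theorem~\ref{thA}} Take $v_0=\min(u_0,b)$. For suitable $R$ and $\theta'\in(\theta,1)$, we have $\theta'-\check E_{-R}\le u_0\le v_0+E_R$. The solution of $p'=\min_zf(z,p)$, $p(0)=\theta'$, is a subsolution and tends to $1$. By (\ref{fs}), at every large time $t_0$ the solution $u$ is hot on some half-line $(-\infty,\xi_-]$ and cold beyond some $\xi_+$. Let
$$Y_\pm'=c_{V(t,Y_\pm)}\pm t^{-1/5},\qquad Y_\pm(t_0)=\xi_\pm.$$
By (\ref{dV}), the functions $X_\pm=Y_\pm\pm\log t$ are trajectories. Proposition~\ref{probar}, (\ref{one}) and Lemma~\ref{lemlin} give (\ref{sand}). As $V\le b$, this implies (\ref{bounds}), for $u_0$ and likewise for every element of $[u_0]$.

To prove optimality, normalize so that $\inf u_0>0$, and apply the above results with some $b'\in(b,\theta)$ in place of $b$. Let $X\in\cT$. Let $\phi:\R\to(0,+\infty)$ be continuous, nonincreasing and small enough that $0\le v_0\pm\phi(x)\le b'$, with $\phi(+\infty)=0$. Denote by $V^\pm$ the functions built from $v_0\pm\phi(x)$. Since $G$ is even,
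$$\pm(V^\pm-V)(t,x)\ge\tfrac12\,\phi(x+L).$$
Now $\gamma\mapsto c_\gamma$ is continuous and increasing, and $X'-c_{V(t,X)}\to0$. So, if $\phi$ decays slowly enough, then
$$c_{V^-(t,X)}+t^{-1/5}\le X'\le c_{V^+(t,X)}-t^{-1/5}\quad\hbox{for large }t.$$
Corollary~\ref{corR} provides $u_0^\pm\in[u_0]$ such that
$$c_*(u_0^-)\le\liminf_{t\to+\infty}\frac{X(t)}t\le c_*(u_0^+),\qquad c^*(u_0^-)\le\limsup_{t\to+\infty}\frac{X(t)}t\le c^*(u_0^+).$$
Since $X\in\cT$ was arbitrary, the proof is complete.\fin

\section{Exact formulas and convergence in profile}

\subsection{Proof of Theorem~\ref{thB}}

Formula (\ref{exact}) is immediate from (\ref{bounds}). Set $h(\gamma)=1/c_\gamma$. A trajectory is bi-Lipschitz for large $t$, and its inverse $T$ satisfies
\be\label{inv}
T'(x)=h\big(V(T(x),x)\big)+o(1),\qquad C^{-1}x\le T(x)\le Cx.
\ee
Rigidity means that any two Lipschitz solutions of (\ref{inv}) differ by $o(x)$. The criterion (\ref{crit}) follows from (\ref{exact}) and the next lemma, which will also serve in Section~\ref{secex}.

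\begin{lem}\label{lemell}
Let $c>0$. If the limit $\ell(c)=\lim_{t\to+\infty}\frac ct\int_0^th(V(s,cs))\,ds$ exists, there is a $C^1$ function $Y$ such that $Y(t)/t\to c$ and $Y'=\ell(c)\,c_{V(t,Y)}+o(1)$. Conversely, if some trajectory satisfies $X(t)/t\to c$, then $\ell(c)$ exists and equals $1$.
\end{lem}

\pf{Proof} By (\ref{dV}), $T(x)\sim x/c$ implies $V(T(x),x)-V(x/c,x)\to0$. For the first assertion, take for $Y$ the inverse of $T(x)=\ell(c)^{-1}\int_0^xh(V(s/c,s))\,ds$. For the second one, integrate (\ref{inv}).\fin

\subsubsection*{Rigidity in case (b)}

Choose $\beta'\in(\amax,\beta)$ and $t_1>0$ such that $V(t_1,x)<\beta'$ for large $x$. Put
$$W(t,\cdot)=G(t,\cdot)*\big(\beta-\min(V(t_1,\cdot),\beta')\big).$$
Then $W$ lies between two positive constants, and $W=\beta-V+o(1)$ in each region $x\ge ct$ with $c>0$. Define $g(w)=h(\beta-w)$ on $[\beta-\amax,\beta-\amin]$, and extend it by constants to a continuous function on $(0,+\infty)$. Then $g$ is nondecreasing and, by assumption, $g(w)/w$ is nonincreasing. So $g$ is Lipschitz and $0\le wg'\le g$. Set
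$$F=g(W),\qquad J=DF\,\frac{W_x}W=O(t^{-1/2}).$$
By (\ref{range}), equation (\ref{inv}) reads $T'=F(T,x)+o(1)$.

The function $e^{x^2/(4Dt)}W(t,x)$ is a positive superposition of exponentials, hence log-convex in $x$. This is the Li--Yau inequality \cite{ly}, $(\log W)_{xx}\ge-1/(2Dt)$. Since $W_t=DW_{xx}$, we get, almost everywhere,
\be\label{key}
F_t-J_x=-D\big(g(W)-Wg'(W)\big)(\log W)_{xx}\le\frac F{2t}.
\ee
In other words, $(t^{-1/2}F)_t\le t^{-1/2}J_x$.

Let $T_1$ and $T_2$ satisfy (\ref{inv}). Their minimum and maximum satisfy it too, so we may assume that $T_1\le T_2$. Consider
$$\Phi(x)=2\sqrt{T_2(x)}-2\sqrt{T_1(x)}-\int_{T_1(x)}^{T_2(x)}t^{-1/2}J(t,x)\,dt.$$
The integral is bounded, and the boundary terms in its derivative are $O(1/x)$. Therefore
$$\Phi'(x)=\int_{T_1(x)}^{T_2(x)}\big[(t^{-1/2}F)_t-t^{-1/2}J_x\big]dt+o(x^{-1/2})\le o(x^{-1/2}).$$
Hence $0\le\sqrt{T_2}-\sqrt{T_1}\le o(\sqrt x)$, that is, $T_2-T_1=o(x)$.

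Lastly, $\log c_\gamma$ is $\sigma$-Lipschitz, so $(\beta-\gamma)c_\gamma$ is nonincreasing on $[\amin,\amax]$ as soon as $\beta-\amin\le1/\sigma$. Thus (b) holds whenever $\amax-\amin<1/\sigma$.

\subsubsection*{Rigidity in case (a)}

We check (b) with $\beta=\theta$. The fronts are planar, $U_\gamma=\varphi_\gamma(x-c_\gamma t)$ with $\varphi_\gamma'<0$. The function $p_\gamma=-\varphi_\gamma'\circ\varphi_\gamma^{-1}$ satisfies
$$(p_\gamma^2/2)'=c_\gamma p_\gamma-f\ \hbox{ in }(\gamma,1),\qquad p_\gamma(1)=0,\qquad p_\gamma(\theta)=(\theta-\gamma)c_\gamma.$$
Let $\gamma<\gamma'$ and assume that $p_{\gamma'}(\theta)>p_\gamma(\theta)$. Since $c_{\gamma'}>c_\gamma$, the difference $p_{\gamma'}^2-p_\gamma^2$ increases as long as it is positive. It therefore cannot vanish at $1$, a contradiction.

\subsubsection*{Rigidity in case (c)}

Let $\epsilon>0$ and let $T$ satisfy (\ref{inv}). By (\ref{dV}) there are finitely many speeds $c^1,\dots,c^n$ such that, for large $x$,
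$$|V(T(x),x)-m(x)|\le\epsilon+\sum_{j=1}^n|V(x/c^j,x)-m(x)|.$$
Since $h$ is locally Lipschitz and $\epsilon$ is arbitrary, $T(x)=\int_0^xh(m(s))\,ds+o(x)$. This gives rigidity and the two formulas, and completes the proof of Theorem~\ref{thB}.\fin

\begin{rem}\label{remex}{\rm
Let us check the examples of the introduction. In the ergodic case, set $m_n(x)=\frac1n\sum_{j=0}^{n-1}V_0(x+jL)$. Then $|V(t,\cdot)-G(t,\cdot)*m_n|\le Cnt^{-1/2}$. Moreover $\int_0^\infty G(s/c,s-x')\,ds=\min(1,e^{cx'/D})$, and the points $x'>2x$ contribute negligibly to $V(s/c,s)$ for $s\le x$. Hence
$$\limsup_{x\to+\infty}\frac1x\int_0^x|V(s/c,s)-\bar m|\,ds\le\limsup_{x\to+\infty}\frac1x\int_0^{2x}|m_n-\bar m|.$$
By the ergodic theorem, the right-hand side is almost surely twice the mean deviation of an average of $n$ consecutive terms, and this tends to $0$ as $n\to+\infty$. So (c) holds with $m=\bar m$.

For $\bar m+a\sin(x^p)$, case (c) applies with $m(x)=\bar m+a\sin(x^p)$ if $p<1/2$. It applies with $m=\bar m$ if $p>1/2$, since the primitive of $\sin(x^p)$ is then $o(\sqrt x)$. For $p=1/2$, the expansion $(ct+x'\sqrt t)^{1/2}=\sqrt{ct}+x'/(2\sqrt c)+o(1)$ and dominated convergence give, for $\lambda\in\R$,
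\be\label{chirp}
\big(G(t,\cdot)*e^{i\lambda\sqrt{x^+}}\big)(ct)=e^{-D\lambda^2/(4c)}e^{i\lambda\sqrt{ct}}+o(1).
\ee
Furthermore, the Ces\`aro means of a continuous periodic function of $\sqrt t$ converge to its average. So (\ref{ex}) is the condition in (\ref{crit}). It has a solution by the intermediate value theorem, and only one by (\ref{crit}).}
\end{rem}

\subsection{Proof of Theorem~\ref{thC}}

We start with a lemma proved by the sliding method, as in \cite{bh,bh2}.

\begin{lem}\label{lemslide}
Let $\gamma\in[0,b]$. An entire solution trapped between two time shifts of $U_\gamma$ is itself a time shift of $U_\gamma$. Moreover, if $\tilde f\le f$ is another nonlinearity of the same type and $\tilde f\not\equiv f$, then its speed satisfies $\tilde c_\gamma<c_\gamma$.
\end{lem}

\pf{Proof} Write $c=c_\gamma$. Let $w$ and $w'$ be entire solutions with values in $[\gamma,1]$, for nonlinearities $\tilde f\le f$ and $f$ respectively. Assume that both tend to $1$ and $\gamma$ as $x-ct\to-\infty$ and $+\infty$, uniformly. Set $w'_\tau=w'(\cdot+\tau,\cdot)$ and fix $\tau_0\in\R$. We claim that either $w\le w'_{\tau_0}$, or there is $\tau>\tau_0$ such that $w$ and $w'_\tau$ have limits, along a common sequence of translations preserving $x-ct$, which coincide for all sufficiently negative times.

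Choose $Z=\{|x-ct|\le M'\}$ so that $w\le\theta$ on the right of $Z$, and $w'_\tau\ge1-\eta$ on its left for all $\tau\ge\tau_0$. If $\tau\ge\tau_0$ and $w\le w'_\tau$ in $Z$, then this inequality holds everywhere. Indeed, $\tilde f(z,w)\le f(z,w'_\tau)$ wherever $w>w'_\tau$. A positive supremum of $w-w'_\tau$ would be attained after passing to a limit of translates, contrary to the strong maximum principle.

Compactness and the strong maximum principle also give $\sup_Zw<1$. So $w\le w'_\tau$ for all large $\tau$. Decrease $\tau$ as long as this inequality holds. If we stop at some $\tau>\tau_0$, then $\inf_Z(w'_\tau-w)=0$. Suitable limits of translates then touch, and the claim follows from the strong maximum principle.

For the first assertion, take $\tilde f=f$, $\tau_0=0$ and $w'(t,x,y)=w(t\pm L/c,x\pm L,y)$. In the second alternative, a limit of translates of $w$ would be invariant under a translation changing $x-ct$ by $-c\tau\ne0$. This contradicts its limits at infinity. So $w\le w'$ for both signs. Hence $w$ is a pulsating front and Theorem~\ref{thF} applies.

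For the second assertion, $\tilde c_\gamma\le c_\gamma$ by comparison and (\ref{HS}). If equality holds, take for $w$ and $w'$ the two fronts, with $\tau_0$ so negative that the first alternative fails. The fronts then coincide up to a time shift, whence $\tilde f\equiv f$, a contradiction.\fin

From now on $u_0$ is rigid, and constants may depend on $u$. We choose the constants of Section~2 so that Lemma~\ref{lemstep}(i) also holds after the reflection $x\mapsto-x$. We also take $\mu$ small enough to suit $f/2$, hence every nonlinearity between $f/2$ and $f$.

Let $\xi(t)$ be the smallest number beyond which $u$ is cold at time $t$. Then
\be\label{xi}
\xi(t+s)\le\xi(t)+\bar cs\ \hbox{ for }s\ge0,\qquad u(t,z)\ge1-\delta\ \Longrightarrow\ x\le\xi(t)+C.
\ee
By the proof of Theorem~\ref{thA}, $Y_--C\le\xi\le Y_+$ for large $t$, so rigidity gives $\xi(t)=X(t)+o(t)$. The main task is to show that $u$ is hot up to a bounded distance from $\xi(t)$. As in \cite{z}, we show that the leading edge slows down whenever no hot point is nearby. Here, however, $u$ need not be monotone in time.

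\subsubsection*{Step 1: ignition points}

By compactness and the strong maximum principle, there is $\epsilon_0\in(0,\delta)$ such that, if $t\ge1$ and $u(t,z)\ge1-\epsilon_0$, then $u$ is hot on $[x-8\bar cT_0,x]$ at time $t$. We then call $(t,x)$ an {\it ignition point}. We claim that for each $\epsilon>0$ there is $S_\epsilon$ such that, for every ignition point $(t,x)$ and every $s\ge S_\epsilon$,
\be\label{H}
u\hbox{ is hot on }[x,x+(c_\gamma-\epsilon)s]\hbox{ at time }t+s.
\ee
Here one can always take $\gamma=0$, and one can take $\gamma=V(t,x)$ if $t$ is large in terms of $s$ and $\epsilon$.

Indeed, by Lemma~\ref{lemstep}(i) and its reflection, a hot interval of length at least $8\bar cT$, with $T\ge T_0$, is still hot after time $T$, and has grown to the right by $c_\gamma T-M_2$. Here $\gamma$ is any lower bound for $v$ near its right end. Fix $T\ge T_0$ with $M_2/T\le\epsilon/4$. Use steps of length $T_0$ until the interval has length $16\bar cT$, which takes a bounded time. Then use steps of lengths in $[T,2T]$. With (\ref{dV}) and Lemma~\ref{lemlin}, this gives (\ref{H}).

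\subsubsection*{Step 2: the leading edge is slow in the absence of ignition points}

Let $\tilde f=\varrho(u)f$, where $\varrho$ is smooth, $1/2\le\varrho\le1$, $\varrho=1$ on $(-\infty,1-\epsilon_0]$ and $\varrho(1)<1$. By Lemma~\ref{lemslide} and continuity, there is $\epsilon>0$ such that $\tilde c_\gamma\le c_\gamma-4\epsilon$ on $[0,b]$. Fix a large $S\ge S_\epsilon$, and set $\xi_n=\xi(nS)$ and $\gamma_n=V(nS,\xi_n)$. Call $n$ {\it active} if there is an ignition point in
$$Q_n=\{nS\le t\le(n+1)S,\ x\ge\xi_n-\bar cS\}.$$
We claim that, if $n$ is large and not active, then
\be\label{slow}
\xi_{n+1}\le\xi_n+(c_{\gamma_n}-3\epsilon)S.
\ee
Let $\tilde u$ solve the equation with $\tilde f$ and coincide with $u$ at time $nS$. Then $v\le\tilde u\le u$, and both $u$ and $\tilde u$ solve the equation with $f$ in $Q_n$. The maximum principle in $Q_n$ gives $u-\tilde u\le E_{\xi_n-\bar cS+\bar c(t-nS)}$, and this bound is trivial on the left of $Q_n$. By Lemma~\ref{lemstep}(ii) for $\tilde f$, at time $(n+1)S$,
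$$u-v\le E_{\xi_n}+E_{\xi_n+\tilde c_\gamma S+C},\qquad\gamma=\gamma_n+o(1),$$
with $C$ independent of $S$. This proves (\ref{slow}) if $S$ was chosen large enough.

There are infinitely many active integers. Otherwise, let $T$ be the inverse of $X$. We have $T(\xi_n)\sim nS$, so $T'=1/c_{\gamma_n}+o(1)$ on $[\xi_n,\xi_n+\bar cS]$ by (\ref{dV}). Then (\ref{slow}) yields $T(\xi_{n+1})-T(\xi_n)\le(1-2\epsilon/c_b)S$ for all large $n$, which contradicts $T(\xi_n)\sim nS$.

\subsubsection*{Step 3: the width of the transition is bounded}

Fix an integer $k\ge2$. Suppose that there are arbitrarily large active $n$ such that $n+1,\dots,n+k$ are not active. Let $(t',x')\in Q_n$ be an ignition point. By (\ref{xi}) and (\ref{H}), the numbers $x'$ and $\xi_{n+1},\dots,\xi_{n+k}$ stay at bounded distance from $\xi_n$. So $V(t',x')$ and $\gamma_{n+1},\dots,\gamma_{n+k}$ all equal $\gamma_n+o(1)$ as $n\to+\infty$. Now (\ref{H}) and (\ref{slow}) give
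$$(c_{\gamma_n}-\epsilon)kS-C-o(1)\le\xi_{n+k+1}-\xi_n\le\bar cS+(c_{\gamma_n}-3\epsilon)kS+o(1),$$
with $C$ independent of $k$. This is impossible for large $k$. Hence the active integers have bounded gaps.

We thus have ignition points $(t_j,x_j)$ with $t_j\to+\infty$, $0\le t_{j+1}-t_j\le C$ and $|x_j-\xi(t_j)|\le C$. By (\ref{xi}), $x_{j+1}\le x_j+C'$ for some $C'$. By (\ref{H}), there is $S'$ such that $u$ is hot on $[x_j,x_j+C']$ at all times $t\ge t_j+S'$. Also, $u$ is hot on $(-\infty,x_1]$ at all large times. Considering the last $j$ with $t_j\le t-S'$, we obtain that
\be\label{width}
u\hbox{ is hot on }(-\infty,\xi(t)-C]\hbox{ at every large time }t.
\ee
Hot half-lines remain hot after any time larger than $T_0$. Together with (\ref{xi}), this gives $-C\le\xi(t+s)-\xi(t)\le\bar cs$ for large $t$ and all $s\ge0$.

\subsubsection*{Step 4: identification of the limits}

Let $t_n\to+\infty$. Translate $u$ by $t_n$ in time and by $L\lfloor\xi(t_n)/L\rfloor$ in space. Along a subsequence, $\gamma(t_n)\to\gamma$, the translates of $v$ converge to $\gamma$, and those of $u$ converge to an entire solution $w\ge\gamma$. By Step 3, for each $s\in\R$ there is $\bar\xi_s$ such that $w(s,\cdot)\le\gamma+E_{\bar\xi_s}$, and $w(s,\cdot)\ge1-\delta$ for $x\le\bar\xi_s-C$. Moreover $\bar\xi_0\in[0,L]$. With $a_s=\bar\xi_s/c_\gamma-s$, Lemma~\ref{lemFM} gives
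$$U_\gamma(t+a_s-C,\cdot)-2\delta e^{-\omega(t-s)}\le w(t,\cdot)\le U_\gamma(t+a_s+C,\cdot)+2\delta e^{-\omega(t-s)}\quad\hbox{for }t\ge s.$$
As $s\to-\infty$, $a_s$ stays bounded, because $w$ is neither identically $1$ nor identically $\gamma$. So $w$ is trapped between two shifts of $U_\gamma$. By Lemma~\ref{lemslide}, $w=U_\gamma(\cdot+\tau,\cdot)$. Since $\bar\xi_0\in[0,L]$, the shift $\tau$ is bounded independently of the sequence.

This proves the convergence at bounded distance from $\xi(t)$. Far behind $\xi(t)$, use (\ref{one}) and (\ref{width}). Far ahead, use $0\le u-v\le E_{\xi(t)}$, Lemma~\ref{lemlin}, and the fact that $V(t,x)-\gamma(t)\to0$ for $|x-\xi(t)|\le\log t$. With Lemma~\ref{lemcont}, the first assertion of Theorem~\ref{thC} follows. If $\amin=\amax$, then $u_0$ is rigid by Theorem~\ref{thB}(b), and the second assertion follows from (\ref{range}).\fin

\section{Example for which the tail does not determine the speeds}\label{secex}

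We prove Theorem~\ref{thD}. We first build media in which $c_\gamma$ almost jumps at a given value $\gamma_0$. We then choose a background which stays mostly above $\gamma_0$ until a fast front reaches it, but falls below $\gamma_0$ before a slow front does. Fix $\theta\in(0,1)$, $\gamma_0=\theta/2$ and $\Lambda\ge6$.

\subsubsection*{Construction of the medium}

\begin{lem}\label{lemmed}
For each $\gamma_1\in(\gamma_0,\theta)$ there is a medium in a strip $\R\times(0,H)$, with coefficients independent of $x$, such that $c_0\ge1/2$, $c_{\gamma_0}=1$ and $c_{\gamma_1}\ge4\Lambda$.
\end{lem}

\pf{Proof} Let $g(u)$ be a combustion nonlinearity with threshold $\theta$, and let $\varphi_\gamma(x-s_\gamma t)$ be the fronts of $w_t=w_{xx}+g(w)$. Multiplying $g$ by a constant, we may assume that $s_{\gamma_0}=1$. Choose $r_1$ such that $r_1(s_{\gamma_1}-1)\ge4\Lambda$. Let $r$ be smooth and positive on $[0,1]$, with mean $1$, equal to $1/4$ on one interval and to $r_1$ on another. Set
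$$A=r(y/H)\,I,\qquad q=\big(1-r(y/H),0\big),\qquad f=r(y/H)\,g(u).$$
This is a medium, and $\varphi_{\gamma_0}(x-t)$ is an exact solution. Hence $c_{\gamma_0}=1$ for all $H$. It suffices to show that, for $r_*\in\{1/4,r_1\}$ and $\gamma<\theta$,
\be\label{band}
\liminf_{H\to+\infty}c_\gamma\ge1+r_*(s_\gamma-1).
\ee

Let $0<s<s_\gamma$. By \cite{aw}, there is a continuous $w_0:\R^2\to[\gamma,1)$, with $w_0-\gamma$ nonzero and compactly supported, such that the solution of $w_t=\Delta w+g(w)$ in $\R^2$ satisfies $w(t,x+st,y)\to1$ locally uniformly. So, for some $S>0$, $w(S,x+sS,y)>w_0(x,y)$ on the support of $w_0-\gamma$. The same holds for the solution in a wide enough strip $|y|<H_0$ with boundary value $\gamma$, since it converges to $w$ locally uniformly as $H_0\to+\infty$.

For large $H$, the band where $r(y/H)=r_*$ contains a translate of this strip. In the band, the equation becomes $w_t=\Delta w+g(w)$ in the variables $(r_*t,\,x-(1-r_*)t,\,y)$. At some time, $U_\gamma$ lies above a copy of $w_0$ placed in the band. By comparison and induction, after a further time $nS/r_*$ it lies above this copy shifted by $n(sS+(1-r_*)S/r_*)$ in $x$. Therefore $c_\gamma\ge r_*s+1-r_*$, and (\ref{band}) follows.\fin

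\subsubsection*{Construction of the initial conditions}

The Fej\'er kernels $F_n(\phi)=\sum_{|j|<n}(1-|j|/n)e^{ij\phi}$ tend to $0$ locally uniformly away from $2\pi\mathbb Z$. Fix $n$ such that the set $\{F_n>1/4\}$ occupies a fraction at most $1/(4\Lambda)$ of the period. Put
$$Q(s,\phi)=1-2\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)e^{-j^2(s-1)}e^{ij\phi},\qquad s\ge0.$$
This is a real solution of $Q_s=Q_{\phi\phi}$. We have $Q(1,\cdot)=1-2F_n\ge1/2$ outside the above set, while
$$Q(s,\cdot)\le-1+4\sum_{j\ge1}e^{-2j^2}<0\quad\hbox{for }s\ge3.$$
Choose $a>0$ with $a\|Q(0,\cdot)\|_\infty\le\theta/4$; in particular $a\le\theta/4$. Take the medium of Lemma~\ref{lemmed} with $\gamma_1=\gamma_0+a/2$, and let $D$ be its effective diffusivity. Define $\lambda>0$ by $D\lambda^2=4\Lambda$, and set
$$v_0(z)=\gamma_0+a\,Q\big(0,\lambda\sqrt{x^+}\big)\in[\theta/4,3\theta/4].$$

\subsubsection*{End of the proof of Theorem~\ref{thD}}

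Since $V_0-v_0\to0$ as $x\to+\infty$, formula (\ref{chirp}) gives, for every $c>0$,
$$V(t,ct)=\gamma_0+a\,Q\big(\Lambda/c,\lambda\sqrt{ct}\big)+o(1).$$
So the limit in Lemma~\ref{lemell} exists, and
$$\ell(c)=\frac c{2\pi}\int_0^{2\pi}\frac{d\phi}{c_{\gamma_0+aQ(\Lambda/c,\phi)}}.$$
As $\Lambda/2\ge3$ and $c_{\gamma_0}=1$, we have $\ell(2)\ge2$. On the other hand,
$$\ell(\Lambda)\le\Lambda\Big(\frac1{c_{\gamma_1}}+\frac1{4\Lambda c_0}\Big)\le\frac34.$$
Lemma~\ref{lemell} provides two Lipschitz functions $Y_1$ and $Y_2$ such that $Y_1(t)/t\to2$, $Y_2(t)/t\to\Lambda$ and, for large $t$,
$$Y_1'\ge c_{V(t,Y_1)}+t^{-1/5},\qquad0\le Y_2'\le c_{V(t,Y_2)}-t^{-1/5}.$$
By Corollary~\ref{corR}, $c^*(v_0^{-R})\le2$ and $c_*(v_0^R)\ge\Lambda$ for large $R$. These two data take values in $[0,1]$ and coincide outside a bounded set.\fin

\end{document}
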